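\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\head}[1]{\vskip .2cm\noindent{\bf #1}}
\newcommand{\prf}[1][Proof.]{\vskip .2cm\noindent{\it #1} }
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}
\begin{center}{\Large\bf Knots Invisible to Small Quantum Groups}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4cm}
\centerline{\footnotesize\bf Abstract}
{\footnotesize\begin{center}\begin{minipage}[c]{11.4cm}
Let $\g$ be a simple complex Lie algebra. For all but finitely many roots of unity $\xi$ we
construct non-trivial knots whose universal invariant in the non-semisimple Hopf algebra
$u_\xi(\g)$ is equal to $1$. It follows that the multivariable knot polynomial given by the
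braiding of the corresponding Nichols algebra does not detect the unknot. Neither do the
expansions at $\xi$, to any fixed order, of all the coloured invariants of $\g$ taken together.
\end{minipage}\end{center}}

\section{Introduction}

Grapperon and Ogievetsky \cite{GO} built, from a braiding of a vector space $V$, a new braiding of
the tensor space $T(V)$ with an additional parameter. For $\dim V=1$ their formula gives the
braiding of a Verma module. Garoufalidis and Kashaev \cite{GK} carried out a construction of this
kind for any braided Hopf algebra with an automorphism, and obtained knot polynomials from
finite-dimensional Nichols algebras.

The basic such algebras come from the diagonal braidings $\xi^{(\alpha_i,\alpha_j)}$, where
$\alpha_i$ are the simple roots of $\g$ and $\xi$ is a root of unity. The Nichols algebra is then
the underlying space of a module $V_t$, with arbitrary highest weight $t$, over the unrolled quantum
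group \cite{GP}. The braiding of $V_t$ defines a knot polynomial $P_K(t)$ in
$\operatorname{rank}\g$ variables. For $\mathfrak{sl}_2$ this is the Akutsu--Deguchi--Ohtsuki
polynomial \cite{ADO}; for higher rank see \cite{Ha,LV}.

We ask whether these solutions of the Yang--Baxter equation detect the unknot. The usual way to
show that a quantum invariant does not is to find a braid in the kernel of the braid group
representation \cite{B,I}. This is immediate when the braiding has finite order. Here it has
infinite order. The same holds for the twist of the small quantum group, whose infinite order is
one of the reasons for the interest in non-semisimple invariants \cite{DGGPR,MW}.

We show that the answer is nevertheless negative, for every $\g$ and all but finitely many $\xi$.
In fact there are non-trivial knots whose {\it universal} invariant at $\xi$ equals $1$. Such a knot
acts as the identity on all modules at once, including the projective ones. Its satellites have
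$P_K(t)=1$, and all their coloured invariants can be made congruent to $1$ modulo any given power
of $q-\xi$. We know of no such result in the literature.

The knots are obtained from the unknot by cabling and connected sums. Following the idea of
\cite{HL,W}, we pack all colours into power series, the eigenvalues of the knot on deformed Verma
modules. For cables of a suitable degree the Rosso--Jones formula \cite{RJ} turns into a recursion
for just one of these series (section \ref{prelim}). The recursion is an average over the Weyl
group with complex weights. The main difficulty is one of sign: connected sums add the logarithms
of the series, but no operation on knots subtracts them. We overcome it in section \ref{main} by
rotating the linear term in the complex plane.

The method leaves out a finite set of roots of unity for each $\g$. It says nothing about
hyperbolic knots, or about exact equality of invariants at generic $q$.

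\section{Notation and auxiliary identities}\label{prelim}

\noindent{\bf Roots and weights.} Let $P$, $Q$, $\Delta_+$ and $W$ be the weight lattice, the root
lattice, the set of positive roots and the Weyl group of $\g$. We write $\epsilon$ for the sign
character, $w_0$ for the longest element and $\rho$ for the half-sum of the positive roots. Short
roots have squared length $2$, and $\mu^2:=(\mu,\mu)$.

Let $\xi$ be a root of unity, $\ell$ the order of $\xi^2$ and $\kk=\Q(\xi)$. We always assume
\be \ell>3\quad\text{and}\quad \ell>(\rho,\alpha)\ \text{ for all }\alpha\in\Delta_+\ .\label{reg}\ee
Fix a logarithm of $\xi$ and put $q^a=\xi^ae^{ah}$ for $a\in\Q$. Fix an integer $N>2$ with
$\xi^{N(\mu,\nu)}=1$ for all $\mu,\nu\in P$.

The letter $x$ denotes a formal vector in the space of weights, and $\mathfrak m$ is the maximal
ideal of $\kk[[x,h]]$. A series in $\kk[[x,h]]$ which vanishes at $x=h\mu$ for all sufficiently
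dominant $\mu\in NP$ is zero; we refer to this as {\it density}. For $\nu\in P$ put
\be \delta_\nu(x,h)=\sum_{w\in W}\epsilon(w)\,q^{2(w\nu,\rho)}e^{2(wx,\rho)}
=\prod_{\alpha\in\Delta_+}\bigl(q^{(\nu,\alpha)}e^{(x,\alpha)}-q^{-(\nu,\alpha)}e^{-(x,\alpha)}\bigr)
\label{delta}\ee
and $\delta(\nu)=\delta_\nu(0,h)$. Then $\delta_\nu(h\mu,h)=\delta(\nu+\mu)$ for $\mu\in NP$. When
the argument $h$ of a series is omitted, it is set to $0$.

\head{The averaging operator.} By (\ref{reg}), $\delta_\rho(0)\neq0$. Define an operator on
$\kk[[x]]$ by
\be (Af)(x)=\sum_{w\in W}\pi(w)f(wx)\ ,\qquad
\pi(w)=\epsilon(w)\,\xi^{2(w\rho,\rho)}/\delta_\rho(0)\ .\label{A}\ee
It preserves degrees and $A1=1$. With $\varrho(x):=2(x,\rho)$ we have
\be d(x):=\delta_\rho(x)/\delta_\rho(0)=Ae^{\varrho}\ .\label{d}\ee
Let $Y$ be the $\kk$-space of linear forms in $x$ fixed by $-w_0$. It contains $\varrho$, and $A$
preserves it because $\pi(w_0ww_0)=\pi(w)$. We call $\xi$ {\it admissible} if (\ref{reg}) holds
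and no two eigenvalues of $A$ on $Y$, equal or not, have sum zero.

\head{Lemma 1.} (i) All but finitely many roots of unity are admissible.

\noindent(ii) Let $\xi$ be admissible. The eigenvalues of $A$ on $Y$ are non-zero and purely
imaginary. For every $j\geq1$ there are $\tau\in\Q$ and a polynomial, all of whose coefficients are
positive rationals, which annihilates $(1+\tau A)^{\otimes j}$ on $Y^{\otimes j}$ (tensor powers
over $\kk$).

\prf (i) Up to a non-zero factor, $A$ is the value at $s=\xi^{-2}$ of the matrix polynomial
$A(s)=\sum_w\epsilon(w)s^{(\rho-w\rho,\rho)}w$. Since $A(0)=1$, the polynomial
\be \det\bigl(A(s)\otimes1+1\otimes A(s)\bigr)\big|_{Y\otimes Y}\in\Q[s]\label{res}\ee
is not zero. Given (\ref{reg}), admissibility means that $\xi^{-2}$ is not one of its roots.

(ii) By (\ref{res}), all Galois conjugates of $\xi$ are admissible. Fix any embedding of $\kk$ in
$\mathbb C$. Since $\pi(w^{-1})=\pi(w)$, the operator $A$ is symmetric on linear forms. Since
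$\overline{\pi(w)}=\pi(w_0w)$ and $w_0=-1$ on $Y$, we have $\overline A=-A$ on $Y$. So $A$ is
skew-Hermitian on $Y$. Its eigenvalues are non-zero by admissibility.

An eigenvalue of $(1+\tau A)^{\otimes j}$ therefore has the form $\prod_{k=1}^j(1+i\tau a_k)$ with
real $a_k$. If it is real for infinitely many real $\tau$, then
$\prod(1+i\tau a_k)=\prod(1-i\tau a_k)$ identically. This gives $a_1=-a_k$ for some $k$, which is
excluded. Hence we can choose $\tau\in\Q$ such that no eigenvalue is real in any embedding.

The characteristic polynomial of $(1+\tau A)^{\otimes j}$, viewed as a $\Q$-linear map, is then
positive on the real line. By P\'olya's theorem \cite[\S2.24]{HLP}, its product with a high power
of $1+T$ has positive coefficients.\hfill$\Box$

\vskip .2cm\noindent{\tt Note.} The degree of (\ref{res}) is at most
$2\rho^2(\operatorname{rank}\g)^2$. So, given (\ref{reg}), $\xi$ is admissible as soon as the Euler
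function of $\ell$ exceeds this number. For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$ the space $Y$
is a line, on which $A$ acts by
$$\frac{\xi+\xi^{-1}}{\xi-\xi^{-1}}\qquad\text{and}\qquad
\frac{\xi^3-\xi^{-3}}{(\xi-\xi^{-1})(\xi^2-\xi^{-2})}$$
respectively. In these cases every $\xi$ with $\ell>3$ is admissible.

\head{Quantum groups.} We use the standard theory of \cite{J,L,DK}. Let $E_\alpha$, $F_\alpha$
($\alpha\in\Delta_+$) be the root vectors of $U_q(\g)$ and $K_\beta$ ($\beta\in Q$) the Cartan
elements. For $a\in\Z_{\geq0}^{\Delta_+}$ put $|a|=\sum a_\alpha\alpha$. Let $E^a$ be the ordered
product of the powers $E_\alpha^{a_\alpha}$, and $F^{(a)}$ the ordered product of the divided
powers $F_\alpha^{(a_\alpha)}$.

Let $U_\xi$ be Lusztig's divided power algebra at $q=\xi$. We identify elements which act in the
same way on all modules with weights in $P$. The small quantum group $u_\xi=u_\xi(\g)$ is the
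subalgebra generated by the $E_\alpha$, $F_\alpha$ and $K_\beta$. Since $\xi^{N\alpha^2}=1$,
\be E_\alpha^N=0\quad\text{in }U_\xi\ .\label{nil}\ee

We also need the mixed form $U'$, the $\kk[[h]]$-algebra with the basis $F^{(a)}K_\beta E^b$.
Let $M_\nu$ be its Verma module over $\kk[[x,h]]$, with the basis $F^{(a)}v$ and with
$$K_\beta v=q^{(\nu-\rho,\beta)}e^{(x,\beta)}v\ .$$
The vectors with $|a|=\eta$ span the component of {\it depth} $\eta$. The quotient
$M_\nu/\mathfrak mM_\nu$ is a Verma module over $U_\xi$. So (\ref{nil}) gives
\be E_\alpha^NM_\nu\subset\mathfrak mM_\nu\ .\label{small}\ee

For $|a|=|b|=\eta$ write $E^bF^{(a)}v=(S_\eta)_{ba}v$. The entries of the Shapovalov matrix
$S_\eta$ are Laurent polynomials in the eigenvalues of the $K_\beta$ on $v$, and
\be \det S_\eta\ \text{ is a non-zero Laurent polynomial at }h=0\ .\label{shap}\ee
Indeed, its leading coefficient is, up to a unit, the determinant of the Drinfeld pairing. For this
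pairing the bases $E^a$ and $F^{(a)}$ are dual up to units \cite[Ch.~8]{J}. The full determinant
is computed in \cite{DK}.

\head{The series of a knot.} All knots have zero framing. For a regular dominant $\nu\in P$ let
$J_K(\nu)$ be the invariant of $K$ coloured by the irreducible module of highest weight $\nu-\rho$.
It is a Laurent polynomial in $q$, normalized to be $1$ on the unknot. Extend it to all regular
weights by $J_K(w\nu)=J_K(\nu)$.

The universal $R$-matrix is the product of a Cartan factor and of $\sum_ac_aE^a\otimes F^{(a)}$,
with $c_a\in\Z[q^{\pm1}]$. Its inverse has the same form, with the factors in the opposite order.
Present $K$ by a long knot diagram of writhe zero, with all crossings pointing in the same direction.
The universal invariant is then a formal sum
\be z_K=\sum_\sigma z_\sigma\label{state}\ee
over {\it states} $\sigma$, that is, assignments of a multi-index $a$ to each crossing. As the
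writhe is zero, the Cartan factors combine into elements $K_\beta$ and powers of $q$. Thus
$z_\sigma$ is an element of $U'$ of weight zero, containing a factor $E_\alpha^{a_\alpha}$ for every
entry $a_\alpha$ of $\sigma$.

By (\ref{nil}), the sum (\ref{state}) is finite in $U_\xi$; it lies in $u_\xi$ and is the universal
invariant of $K$ at $\xi$. By (\ref{small}), it converges on $M_\nu$.

\head{Lemma 2.} The element $z_K$ acts on $M_\nu$ by a scalar $Z_{K,\nu}(x,h)\in\kk[[x,h]]$. If
$\mu\in NP$ and $\nu+\mu$ is regular, then $Z_{K,\nu}(h\mu,h)=J_K(\nu+\mu)$.

\prf Setting $x=h\mu$ and inverting $h$ turns $M_\nu$ into the usual Verma module of highest weight
$\nu+\mu-\rho$. Fix $\eta$. For sufficiently dominant $\mu$, the component of depth $\eta$ maps
isomorphically to that of the finite-dimensional quotient, where $z_K$ is a scalar. By density,
$z_K$ acts on this component of $M_\nu$ by the same scalar as on $v$.

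The second claim is clear when $\nu+\mu$ is dominant. In general, the Verma module attached to
$\nu+\mu$ embeds in the one attached to the dominant weight of the orbit $W(\nu+\mu)$.\hfill$\Box$

\head{Lemma 3.} There is an integer $m$, independent of $K$, with the following property. If
$Z_{K,\nu}(x)=1+O(x^m)$ for all $\nu\in P$, then $z_K=1$ in $u_\xi$.

\prf Set $h=0$. The characters $K_\beta\mapsto\xi^{(\lambda,\beta)}$, $\lambda\in P$, form a finite
subset $\Xi$ of the torus. Let $s_\eta$ be the largest order of vanishing of $\det S_\eta$ at a
point of $\Xi$; it is finite by (\ref{shap}). Put $m=1+\sum_{\eta\leq2N\rho}s_\eta$.

Discard from (\ref{state}) the states having an entry $\geq mN$. They vanish in $U_\xi$ and act on
$M_\nu$ as $O(x^m)$. Subtract $1$ from the remaining finite sum and write the result as
$$u=\sum_{|a|=|b|}F^{(a)}\phi_{ab}\,E^b\ ,$$
where the $\phi_{ab}$ are Laurent polynomials in the $K_\beta$. By assumption, $u$ acts on every
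$M_\nu$ as $O(x^m)$.

Consider the component of depth $\eta$. The terms with $|b|=\eta$ act on it by the matrix
$(\phi_{ab})S_\eta$, evaluated at the highest weight. The other non-zero terms have $|b|<\eta$ and
involve the expansions of their $\phi_{ab}$ at points of $\Xi$. By induction on $\eta$, the
$\phi_{ab}$ with $|b|=\eta$ vanish at every point of $\Xi$ to order at least
$m-\sum_{\eta'\leq\eta}s_{\eta'}$.

So $\phi_{ab}$ vanishes on $\Xi$ whenever $|b|\leq2N\rho$. Any other $b$ has an entry greater than
$N$, and then $E^b=0$ by (\ref{nil}). Hence $u=0$ in $U_\xi$.\hfill$\Box$

\head{Cables.} For an integer $r\equiv1\pmod N$ let $K_r$ be the $(N,r)$-cable of $K$; it winds $N$
times along $K$. For regular dominant $\nu$, let $n_\nu(\mu)$ be the multiplicity of the weight
$\mu$ in the module of highest weight $\nu-\rho$. The Rosso--Jones formula \cite{RJ,Mo} reads
\be \delta(\nu)J_{K_r}(\nu)=q^{-rN(\nu^2-\rho^2)}\sum_{\mu\in P}n_\nu(\mu)\,
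q^{rN\mu^2+2r(\mu,\rho)}\,\delta(N\mu+\rho)\,J_K(N\mu+\rho)\ .\label{RJ}\ee
All the weights $N\mu+\rho$ are regular, since $\delta(N\mu+\rho)\equiv\delta_\rho(0)\neq0$ modulo
$h$.

\head{Lemma 4.} For all $\nu\in P$,
\be \delta_\nu(x)\,Z_{K_r,\nu}(x)=\sum_{w\in W}\epsilon(w)\,\xi^{2(w\nu,\rho)}e^{r\varrho(wx)}\,
\frac{d(Nwx)}{d(rNwx)}\,Z_{K,\rho}(Nwx)\ .\label{cable}\ee

\prf Consider the equation
\be \sum_w\epsilon(w)\,q^{2r(w\rho,\rho)}e^{2rN(w\rho,x)}H(x+hw\rho,h)
=\delta_\rho(Nx,h)\,Z_{K,\rho}(Nx,h)\label{H}\ee
for $H\in\kk[[x,h]]$. Modulo $h$, its left hand side is the product of $H$ and the unit
$\delta_\rho(rNx)$. So there is a unique solution, and $H(x)=Z_{K,\rho}(Nx)\,d(Nx)/d(rNx)$.

For $\mu\in P$ put $G(\mu)=q^{rN(\mu^2-\rho^2)+2r(\mu,\rho)}H(h\mu,h)$. Setting $x=h\mu$ in
(\ref{H}) and using Lemma 2, we get
$$\sum_w\epsilon(w)\,G(\mu+w\rho)=q^{rN\mu^2+2r(\mu,\rho)}\,\delta(N\mu+\rho)\,J_K(N\mu+\rho)\ .$$
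By the Weyl character formula, the sum in (\ref{RJ}) is therefore $\sum_w\epsilon(w)G(w\nu)$. Thus
$$\delta(\nu)J_{K_r}(\nu)=\sum_w\epsilon(w)\,q^{2r(w\nu,\rho)}H(hw\nu,h)$$
for regular dominant $\nu$. Now take any $\nu\in P$ and apply this to $\nu+\mu$, with $\mu\in NP$
sufficiently dominant. By density,
$$\delta_\nu(x,h)Z_{K_r,\nu}(x,h)=\sum_w\epsilon(w)\,q^{2r(w\nu,\rho)}e^{r\varrho(wx)}H(wx+hw\nu,h)\ .$$
It remains to set $h=0$.\hfill$\Box$

\section{Invisible knots}\label{main}

From now on $\xi$ is admissible. The right hand side of (\ref{cable}) involves only one series of
$K$, namely $Z_{K,\rho}$. Our aim is to make this series trivial to a high order.

Its constant term is $J_K(\rho)=1$, so we can put $L(K)=\log Z_{K,\rho}(x)$. For a series $f$
without constant term put $\Phi(f)=\log Ae^f$. By (\ref{d}), $b:=\log d$ equals $\Phi(\varrho)$.
The multiplicativity of $z_K$ and the case $\nu=\rho$ of (\ref{cable}) give
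\begin{eqnarray}
L(K\#K')&=&L(K)+L(K')\ ,\label{sum}\\[.3em]
L(K_r)&=&\Phi\bigl(r\varrho+b(Nx)-b(rNx)+L(K)(Nx)\bigr)-\Phi(\varrho)\ .\label{rec}
\end{eqnarray}

Expand $\Phi(f)=\sum_{s\geq1}\kappa_s(f,\dots,f)$. The maps $\kappa_s$ are symmetric and
$\kk$-multilinear, they add degrees, and $\kappa_1=A$. Call a {\it tree} any polynomial obtained
from copies of $\varrho$ by repeated application of the $\kappa_s$. Its degree is the number of
copies used. Let $\cW_j$ be the span {\it over} $\Q$ of the trees of degree $j$; it has finite
dimension. Put $\cW_{\leq j}=\cW_1\oplus\dots\oplus\cW_j$ and $\cW_{<j}=\cW_{\leq j-1}$.

Let $\cG$ be the smallest class of knots which contains the unknot and is closed under connected
sums and the cablings $K\mapsto K_r$. The {\it $j$-jet} of $K$ is the part of $L(K)$ of degree at
most $j$. By (\ref{sum}) and (\ref{rec}), the $j$-jet of a knot from $\cG$ lies in $\cW_{\leq j}$.

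\vskip .2cm\noindent{\tt Note.} If $\pi$ were a probability measure, $\kappa_2(f,f)$ would be half
of a variance. Such terms could accumulate and never cancel. The next statement shows that this
does not happen for our complex weights.

\head{Proposition.} Every element of $\cW_{\leq j}$ has a positive integer multiple which is the
$j$-jet of a knot from $\cG$.

\prf The $j$-jets form a semigroup. It is therefore enough to show that a $\Q$-linear map
$\lambda:\cW_{\leq j}\to\mathbb R$ which is non-negative on all of them is zero. Indeed, the real
cone spanned by the $j$-jets is then the whole space. A rational vector is a non-negative
combination of linearly independent $j$-jets, and the coefficients are necessarily rational.

We use induction on $j$. The linear part of (\ref{rec}) is
$$L(K_r)_1=(r-1)A(1-NA)\varrho+NA\,L(K)_1\ .$$
Start from the unknot, take $r=1\pm N$, and then take $k$ times $r=1$. This gives the $1$-jets
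$\pm N^{k+1}A^{k+1}(1-NA)\varrho$. By Lemma 1, the operator $A(1-NA)$ is invertible on
$\cW_1=\Q[A]\varrho$. So these jets span $\cW_1$, with both signs, and the case $j=1$ follows.

Let $j\geq2$. All series are now truncated above degree $j$, and $f_j$ denotes the component of $f$
of degree $j$. By ``divisible $n$'' we mean all positive multiples of some fixed integer. An
{\it error} is a polynomial $e(n)$ of degree less than $j$ with coefficients in $\cW_j$. We say
that $f\in\cW_{\leq j}$ is {\it attainable} if there is an error $e$ such that $f(nx)+e(n)$ is the
$j$-jet of a knot from $\cG$ for divisible $n$. Sums of attainable elements are attainable.
Dividing by $n^j$ and letting $n\to\infty$, we see that
\be \lambda(f_j)\geq0\quad\text{for every attainable }f\ .\label{pos}\ee

{\it Step 1. Lower terms can be prescribed.} Let $g(n)$ be a polynomial of degree less than $j$
with coefficients in $\cW_{<j}$, and let $g(0)=0$. We claim that $g(n)+e(n)$ is a $j$-jet for some
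error $e$ and divisible $n$.

It suffices to treat $g(n)=n^ku$ with $1\leq k<j$. By induction, some knot has the $j$-jet $cu+u'$,
where $c$ is a positive integer and $u'\in\cW_j$. Take the connected sum of $n^k/c$ copies of it.
This proves the claim. In particular, every element of $\cW_{<j}$ is attainable.

{\it Step 2. If $f$ is attainable, then so is $\Phi(f)$.} Apply (\ref{rec}) with $r=1$ to a knot
with the jet $f(nx)+e(n)$. The new jet is
$$\Phi\bigl(\varrho+f(Nnx)+N^je(n)\bigr)-\Phi(\varrho)\ .$$
Expand it by multilinearity. The terms built from $f(Nnx)$ alone add up to $\Phi(f)(Nnx)$. Every
other term contains the summand $\varrho$ or the summand $N^je(n)$, and so has degree less than $j$
in $n$. These other terms add up to an error plus a polynomial $g(n)$ with coefficients in
$\cW_{<j}$. We have $g(0)=0$, because $e$ does not affect degrees below $j$. By Step 1, a connected
sum cancels $g(n)$ at the cost of another error.

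{\it Step 3. An inequality.} Let $f\in\cW_{<j}$. By Steps 1 and 2, $\Phi(f)$ is attainable. Adding
an element of $\cW_{<j}$, we find that $\Phi(f)_j$ is attainable. On $\cW_j$ the truncated map
$\Phi$ coincides with $A$. So Step 2 and (\ref{pos}) give
\be \lambda\bigl(A^k\Phi(f)_j\bigr)\geq0\qquad\text{for all }f\in\cW_{<j}\ ,\ k\geq0\ .\label{ineq}\ee

{\it Step 4. The inequality is an equality.} Write $f\in\cW_{<j}$ as a rational combination of
trees. For $y\in Y$ let $f[y]$ be the result of replacing every copy of $\varrho$ in this expression
by $y$. Then $f[\varrho]=f$, and $f[y]\in\cW_{<j}$ whenever $y\in\cW_1$.

The element $\Phi(f[y])_j$ is a homogeneous polynomial of degree $j$ in $y$ over $\kk$. In other
words, it is the value at $y^{\otimes j}$ of a $\kk$-linear map on $Y^{\otimes j}$. Take $\tau$ and
the polynomial $\sum_{i\geq0}\chi_iT^i$ from Lemma 1, and put $y_i=(1+\tau A)^i\varrho\in\cW_1$.
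Then $\sum_i\chi_i\,y_i^{\otimes j}=0$, whence
$$\sum_i\chi_i\,\lambda\bigl(A^k\Phi(f[y_i])_j\bigr)=0\ .$$
All terms are non-negative by (\ref{ineq}), and $\chi_0>0$. So $\lambda(A^k\Phi(f)_j)=0$.

{\it Step 5. Conclusion.} A tree of degree $j\geq2$ has the form $A^k\kappa_s(u_1,\dots,u_s)$,
where $s\geq2$ and the $u_i$ are trees of lower degree. Up to the factor $s!$, it is the coefficient
of $c_1\cdots c_s$ in $A^k\Phi(\sum c_iu_i)_j$, $c_i\in\Q$. By Step 4, $\lambda$ vanishes on
$\cW_j$. It is then non-negative on all $(j-1)$-jets, and so it is zero by induction.\hfill$\Box$

\head{Theorem.} (i) Let $\g$ be a simple Lie algebra and $\xi$ an admissible root of unity. There
are infinitely many fibred knots $K$ with $z_K=1$ in $u_\xi(\g)$.

\noindent(ii) Let $S$ be a finite set of such pairs $(\g,\xi)$, and let $n\geq1$. There are
infinitely many knots $K$ such that, for every $(\g,\xi)\in S$,
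$$J_K(\nu)\equiv1\pmod{(q-\xi)^n}\qquad\text{for all colours }\nu\ ,$$
and, if $\xi$ has odd order, $P_K(t)=1$ identically in $t$.

\prf (i) Take $m$ from Lemma 3 and put $j=m+|\Delta_+|$. The torus knot $T=T(N,N+1)$ is
non-trivial and lies in $\cG$. Apply the Proposition to the negative of its $j$-jet. We obtain an
integer $c\geq1$ and a knot $K'\in\cG$ such that $C=T^{\#c}\#K'$ has zero $j$-jet. The knot $C$ is
non-trivial, and so is its cable $K=C_1$. For $r=1$, eq.~(\ref{cable}) gives
$$\delta_\nu(x)\bigl(Z_{K,\nu}(x)-1\bigr)=\sum_w\epsilon(w)\,\xi^{2(w\nu,\rho)}e^{\varrho(wx)}
\bigl(Z_{C,\rho}(Nwx)-1\bigr)=O(x^{j})$$
for all $\nu\in P$. By (\ref{delta}), $\delta_\nu(x)$ vanishes to order at most $|\Delta_+|$. Thus
$Z_{K,\nu}(x)=1+O(x^m)$, and $z_K=1$ by Lemma 3.

The same holds for connected sums of copies of $K$, which have different genera. All knots of $\cG$
are fibred, since connected sums and cables preserve this property.

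(ii) Choose a non-split Brunnian link $\Lambda_0\cup\Lambda_1\cup\dots\cup\Lambda_k$ with
$k\geq\max(2,n|S|)$. Its linking numbers vanish, and $\Lambda_1,\dots,\Lambda_k$ bound disjoint
discs. Choose non-trivial knots $C^1,\dots,C^k$ such that, for each pair in $S$, at least $n$ of
them satisfy (i). For every $i$, tie the bundle of strands of $\Lambda_0$ passing through the $i$-th
disc into the knot $C^i$, with zero framing. Call the result $K$.

The exterior of $K$ is obtained by gluing the exteriors of the $C^i$ to the exterior of the link
along incompressible tori. So $K$ is non-trivial. Replacing $C^1$ by connected sums of its copies
increases the number of pieces in the torus decomposition, and gives infinitely many knots. On the
other hand, if any one of the $C^i$ is replaced by the unknot, then $K$ becomes the unknot, because
the link is Brunnian.

Fix $(\g,\xi)\in S$ and a colour $\nu$. Compute the invariant of the long knot $K$ on the Weyl
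lattice over $\mathbb C[[h]]$. It is obtained from the invariant of $\Lambda_0$ by inserting
$z_{C^i}$ on the tensor product of the lattices passing through the $i$-th disc. By
inclusion--exclusion and the Brunnian property, inserting $z_{C^i}-1$ for all $i$ gives
$J_K(\nu)-1$. At least $n$ of these operators are divisible by $h$. This proves the congruence.

Finally, let $\xi$ have odd order and colour $K$ by $V_t$. Choose $i$ with $z_{C^i}=1$ in $u_\xi$.
The strands through the $i$-th disc carry equally many copies of $V_t$ and of $V_t^*$. Their tensor
product has weights in $Q$, so it is a module over $u_\xi$. On such modules the $R$-matrix and the
pivotal element of the unrolled quantum group agree with those used in (\ref{state}). Hence $C^i$
acts on this bundle as the identity. It can be replaced by the unknot without changing $P_K(t)$, and
so $P_K(t)=1$.\hfill$\Box$

\end{document}
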